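# Resolution-Independent X-Ray Scatter Radiography via Quantum Walks and Fourier Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

X-ray projections are simulated to plan medical and industrial scans, and scattered radiation accounts for most of the computational cost. Quantum walks have recently been proposed for this task, but their readout pays for every pixel. An image of $P$ pixels with error $\varepsilon$ takes on the order of $P/\varepsilon^2$ shots, or $P/\varepsilon$ runs with amplitude estimation. This work removes the dependence on $P$. We give a quantum algorithm that computes the entire scatter image of an arbitrary voxel phantom, to error $\varepsilon$ at every detector point, with $O(\varepsilon^{-3}\log^7(1/\varepsilon))$ queries to the phantom. This number is independent of both the pixel count and the voxel count. The error is measured against transport with continuous directions, continuous energies and all orders of Compton and Rayleigh scattering. The algorithm rests on a regularity theorem: the difference between two image values is controlled by the probability that a certain random line separates the two points. A quantum Fourier transform samples these lines. We also prove that every classical randomised algorithm needs a number of queries that grows with the resolution, even at constant error.

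## 1 Introduction

Scatter degrades the contrast of radiographs and is expensive to simulate. Heim et al. [1] report 57 ms for the primary image of a torso phantom and 23 minutes once second-order scatter is included. They propose a discrete-time quantum walk with 14 directions and four energy levels, which is read out by counting photons. Its image error has no proven bound, and its intermediate measurements rule out amplitude estimation. Even with both points repaired, the cost would be proportional to the number of pixels.

We overcome this limitation through three results: (1) a regularity theorem for the scatter image of an arbitrary phantom, (2) a quantum algorithm with a guaranteed error on the whole detector and a query count independent of the resolution, and (3) a proof that no classical algorithm has this property.

### 1.1 X-ray Scatter Simulation

Monte Carlo codes such as GEANT4 [2] count simulated photons. A pixel is hit with probability of order $1/P$, so an error $\varepsilon$ relative to the open beam takes on the order of $P/\varepsilon^2$ histories. Faster methods force detection at a few fixed nodes and interpolate [3]. They rely on the low spatial frequency of typical scatter images, which has been studied numerically and through physical arguments [4, 5]. This smoothness does not hold for every phantom. Section 3.3 constructs scatter images that change by a fixed amount over arbitrarily short distances.

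Two earlier ideas are close to our analysis. Velocity averaging [6] gains half a derivative in $L^2$ for angular averages of transport solutions, and we use the same type of Fourier multiplier. That gain alone gives no pointwise control of an image. In computer graphics, predicted light-field spectra guide adaptive sampling in scattering media [7], without a worst-case guarantee.

### 1.2 Quantum Computing

Amplitude estimation finds the acceptance probability of a unitary circuit to within $\pi/k+\pi^2/k^2$, with probability at least $8/\pi^2$, from $O(k)$ uses of the circuit and its inverse [8, Theorem 12]. It accelerates Monte Carlo methods in general [9] and underlies quantum path tracing and ray marching [10, 11]. Applied to each pixel with forced detection, it costs on the order of $P/\varepsilon$ runs. Multidimensional amplitude estimation [12] gives the same order, because each pixel probability is needed to within $\varepsilon/P$.

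Chung [13] recently combined a unitary transport walk with amplitude estimation for proton therapy. That work restricts itself to a scalar output and finds full dose maps unfavourable because of the cost per output. Quantum parametric integration [14] avoids this cost, but assumes a smooth integrand. We know of no earlier resolution-independent guarantee for the scatter images of arbitrary phantoms.

Our algorithm first decides where the image must be evaluated. It does so by Fourier sampling [15]. Liu [16] used the related curvelet sampling to obtain lines through the centre of a radial function. Partitioning the plane by randomly sampled lines is a technique of Clarkson [17] and of Haussler and Welzl [18].

## 2 Method

We write the scatter image as an average over random path records in which the last scattering point is left free. One circuit places this point in superposition and returns a line on the detector. A second circuit estimates the image in each cell cut out by the lines.

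### 2.1 Physical Problem and Material Data

**Geometry.** Points are written $x=(x_\perp,z)$. The object occupies $\Omega=[-\frac12,\frac12]^2\times[1,2]$, divided into $N^3$ voxels. The detector is $D=[-1,1]^2$ in the plane $z=0$, divided into $P$ equal square pixels. An isotropic source of energy $E_0$ lies at $x_0=(0,0,3)$. Every flight that starts or ends in $\Omega$ and joins two of these sets, or two points of $\Omega$, is shorter than 3.

A *phantom* is any map $\chi$ from voxels to materials $\{0,\dots,M\}$. Material 0 is vacuum and also fills the exterior of $\Omega$. A *query* is one use of the material operation $|x\rangle|a\rangle\mapsto|x\rangle|a\oplus\chi(x)\rangle$, the counterpart of the material gates in [1].

**Material data.** Material $m$ has an absorption coefficient $\mu^{\rm abs}_m(E)$ and differential scattering coefficients $\sigma_{m,j}(E,\cos\theta)$, where the type $j$ is Compton or Rayleigh. Its total attenuation coefficient is

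$$\mu_m(E)=\mu_m^{\rm abs}(E)+2\pi\sum_j\int_{-1}^1\sigma_{m,j}(E,u)\,du .$$

The detector response is $r(E)\in[0,1]$. We assume that these functions are nonnegative, of class $C^2$ for $E\in[0,E_0]$ and $\cos\theta\in[-1,1]$, and computable to $b$ bits in time polynomial in $b$. Choose $\bar\sigma\ge1$ bounding all $\sigma_{m,j}$, and set

$$\bar\mu=8\pi\bar\sigma+\max_{m,E}\mu_m^{\rm abs}(E),\qquad \rho=\frac1{16\pi\bar\sigma}.$$

Throughout, $C$, $c>0$ and implied constants depend only on $M$, $E_0$, the material data and $r$. They never depend on the phantom, on $N$ or on $P$.

**The scatter image.** Consider a path $x_0,x_1,\dots,x_k,y$ with scattering types $j_i$ and angles $\theta_i$. Let $\alpha$ be $E_0$ divided by the electron rest energy. The energy after $i$ events is

$$E_i=E_0\Big/\Big(1+\alpha\sum_{l\le i,\ j_l=\text{Compton}}(1-\cos\theta_l)\Big).\tag{1}$$

Let $T(x,x',E)=\exp(-\int_{[x,x']}\mu_\chi(E))$ be the transmission along a segment. The scattered signal per emitted photon and unit detector area is

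$$I(y)=\sum_{k\ge1}\sum_{j_1,\dots,j_k}\int_{\Omega^k}\frac1{4\pi}\prod_{i=1}^k\left[\frac{T(x_{i-1},x_i,E_{i-1})}{|x_i-x_{i-1}|^2}\,\sigma_{\chi(x_i),j_i}(E_{i-1},\cos\theta_i)\right]\frac{z_k\,r(E_k)\,T(x_k,y,E_k)}{|x_k-y|^3}\,dx_1\cdots dx_k.\tag{2}$$

The open-beam signal is of order one in these units. A pixel value is the average of $I$ over the pixel. A *channel* restricts (2) to a set of type sequences, for example "Compton 2x" or "all Compton" in [1]. Membership in this set is assumed to be decidable in polynomial time.

### 2.2 X-ray Simulation: Per-Step Circuit and Path Records

**The quantum state registers** hold the position, direction, energy, survival flag and scattering types. Each step uses fresh random bits, prepared by Hadamard gates, and writes its result into fresh registers. The walk is therefore unitary. We describe it with real numbers and treat rounding in Lemma 3. It starts at $x_0$ with a uniform direction.

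**The shift operation** advances the photon by an exponentially distributed length of mean $1/\bar\mu$. The photon is killed if it leaves the box $[-\frac12,\frac12]^2\times[1,3]$, to which it could never return. It survives $n$ shifts with probability at most $(1-e^{-3\bar\mu})^n\le e^{-cn}$.

**The coin operation** queries the local material $m$. It draws a uniform type $j$, a uniform direction $\omega'$ and a uniform $\beta\in[0,\bar\mu]$. If $\beta<8\pi\sigma_{m,j}(E,\omega\cdot\omega')$, the photon scatters from its direction $\omega$ into $\omega'$. If $\beta>\bar\mu-\mu^{\rm abs}_m(E)$, it is absorbed. Otherwise it continues unchanged. This is Woodcock tracking [19]. By Poisson thinning, the rates per unit length are exactly $\sigma_{m,j}\,d\omega'$ and $\mu_m^{\rm abs}$.

**A path record** $\zeta$ of index $n\ge0$ connects the walk to a free endpoint, in the manner of bidirectional path tracing [20]. It consists of the following independent data, and $\mathbb E_n$ denotes the expectation over them.

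1. The walk up to and including its $n$-th shift. Its endpoint is $w$, with $w=x_0$ if $n=0$. For $n\ge1$, a uniform type is drawn for a scattering at $w$.
2. An integer $p\ge0$, drawn with probability $2^{-p-1}$, together with:
   - $p$ vectors $d_i$ with uniform directions and lengths uniform in $[0,\rho]$;
   - $p+1$ uniform types;
   - $p+1$ Poisson processes of rate $3\bar\mu$ on $[0,1]$, whose points we call *marks*.
3. A uniform material $m_*\in\{1,\dots,M\}$.

Given $x\in\Omega$, put $u_p=x$ and $u_{i-1}=u_i-d_i$. The path continues from $w$ through scatterings at $u_0,\dots,u_p$, with the drawn types, and then to $y$. Its energies follow from (1). For each of the $p+1$ flights between $w$ and $x$, say from $u$ to $u'$ at energy $E$, define the ratio-tracking weight [21]

$$\widehat T=\prod_{\text{marks }s}\Big(1-\frac{|u'-u|}{3\bar\mu}\,\mu_{\chi(u+s(u'-u))}(E)\Big)\in[0,1].$$

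The Poisson generating functional gives $\mathbb E\,\widehat T=T(u,u',E)$.

Write $\sigma(u)$ for the differential coefficient at a vertex $u$ of this path. Let $\kappa=1/(4\pi)$ if $n=0$, and $\kappa=2\sigma(w)/\bar\mu$ otherwise. Define

$$q_\zeta(x)=\kappa\;\mathbf 1[\chi(x)=m_*]\;\frac{\rho^2\,\mathbf 1[|u_0-w|>\rho]}{|u_0-w|^2}\;\prod_{i=0}^{p-1}\frac{\sigma(u_i)}{\bar\sigma}\;\prod_{\text{flights}}\widehat T,$$

$$F_\zeta(x,y)=\frac{4M}{\rho^2}\,\sigma_{m_*,j}(E,\cos\theta)\,\frac{z\,r(E')\,T(x,y,E')}{|x-y|^3}.$$

Here $j,\theta,E,E'$ are the type, angle, incoming energy and outgoing energy at $x$. We set $q_\zeta(x)=0$ if the photon has died or some $u_i$ lies outside $\Omega$. Thus $0\le q_\zeta\le1$ and $0\le F_\zeta\le C_F:=4M\bar\sigma/\rho^2$.

**Lemma 1.** *For every $y\in D$,*

$$I(y)=\sum_{n\ge0}\mathbb E_n J_\zeta(y),\qquad J_\zeta(y)=\int_\Omega q_\zeta(x)F_\zeta(x,y)\,dx.\tag{3}$$

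*For a channel, $J_\zeta$ is multiplied by an indicator depending only on $\zeta$. Call a record admissible if $n<S$, $p<S$ and it has at most $S$ marks. The other records contribute at most $Ce^{-cS}$ to (3).*

*Proof.* In each path of (2), select the last flight that ends at a scattering point and is longer than $\rho$. It exists because the first flight has length at least 1. Call its endpoints $w$ and $u_0$, and the later scattering points $u_1,\dots,u_p$. The change of variables from $(u_0,\dots,u_p)$ to $(d_1,\dots,d_p,x)$ has Jacobian one.

Shift endpoints occur at rate $\bar\mu$ along the photon path. Summed over $n\ge1$, the density of the walk is therefore $\bar\mu$ times the part of (2) that ends with the arrival at $w$. The factor $\kappa$ removes this $\bar\mu$ and supplies the scattering at $w$, summed over both types. The term $n=0$ covers $w=x_0$.

Each short flight, together with the scattering at its start, contributes

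$$\sum_j\int_{|d|\le\rho}\sigma\,(\cdots)\,\frac{\mathrm d^3d}{|d|^2}=8\pi\rho\;\mathbb E[\sigma\,(\cdots)]=\tfrac12\,\mathbb E\Big[\frac{\sigma}{\bar\sigma}(\cdots)\Big].$$

The resulting factor $2^{-p}$ is twice the probability of $p$. The last type and the material $m_*$ give further factors 2 and $M$, which explains the constant $4M$. Averaging over the marks restores the transmissions. All terms are nonnegative, so these rearrangements are valid.

The record determines the type sequence, which gives the statement on channels. Finally, $J_\zeta\le C_F$ and the survival probability is at most $e^{-cn}$. Both $p$ and the number of marks have exponential tails and are independent of the walk. This gives the truncation bound. ∎

### 2.3 Image Readout

**The projective warp** $\Psi(x_\perp,z)=(x_\perp/z,1/z)$ is its own inverse. It maps all rays through a detector point $y$ to parallel lines with direction $(y,1)$. Related coordinates are used for linograms [22]. For a record $\zeta$, define on $\Psi(\Omega)\subset[-\frac12,\frac12]^2\times[\frac12,1]$

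$$f_0(U,t)=q_\zeta(\Psi(U,t)),\qquad f_m(U,t)=\frac{\mathbf 1[\chi(\Psi(U,t))=m]}{4t^2}\quad(1\le m\le M).$$

Extend these functions by zero to the torus $\mathbb T^3=(\mathbb R/2\mathbb Z)^3$. They take values in $[0,1]$. Their Fourier coefficients

$$\hat f(\eta,\tau)=\frac18\int_{\mathbb T^3} f\,e^{-i(\eta\cdot U+\tau t)},\qquad(\eta,\tau)\in\pi\mathbb Z^2\times\pi\mathbb Z,$$

therefore satisfy $\sum|\hat f|^2\le1$.

**A random line** for $f$ is obtained as follows. Draw $(\eta,\tau)$ with probability $|\hat f(\eta,\tau)|^2$, draw a standard Cauchy variable $Z$, and form the affine function $g(y)=\eta\cdot y+\tau-Z$. With the remaining probability, set $g=1$. We say that $g$ *separates* $y$ and $y'$ if exactly one of $g(y)$ and $g(y')$ is positive. This has probability

$$\operatorname{sep}_f(y,y')=\frac1\pi\sum_{\eta,\tau}|\hat f(\eta,\tau)|^2\,\big|\arctan(\tau+\eta\cdot y)-\arctan(\tau+\eta\cdot y')\big|.\tag{4}$$

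**The line circuit** first draws classically a uniform $n<S$, a record of index $n$, a uniform $m\in\{0,\dots,M\}$ and a uniform offset $o\in[0,2/K)^3$. Here $K$ is a power of two. If the record is admissible, the circuit takes $f=f_m$ and prepares

$$K^{-3/2}\sum_{k\in\{0,\dots,K-1\}^3}|k\rangle\Big(f(o+2k/K)\,|1\rangle+\sqrt{1-f(o+2k/K)^2}\,|0\rangle\Big),$$

uncomputing all work registers. It applies the quantum Fourier transform to $|k\rangle$ and measures. If the flag is 1, it reads the outcome as a frequency $(\eta,\tau)\in\pi\{-K/2,\dots,K/2-1\}^3$, draws $Z$ and returns $g$. In all other cases it returns $g=1$.

**The value circuit** for a point $y$ generates in superposition a uniform $n<S$, a record, a uniform $x\in\Omega$ and marks for the flight from $x$ to $y$. It rejects if the record is inadmissible or outside the channel, or if this flight has more than $S$ marks. Otherwise it accepts with probability $q_\zeta(x)F_\zeta(x,y)/C_F$, with $\widehat T$ in place of $T(x,y,E')$. It contains no measurement.

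**The algorithm** for error $\varepsilon$ and failure probability $\delta$ uses $\Lambda=\log(2/(\varepsilon\delta))$ and $S=\Theta(\Lambda)$.

1. Run the line circuit $\Theta(\Lambda^2/\varepsilon)$ times.
2. Add the $O(1/\varepsilon)$ lines of a square grid of spacing $c\varepsilon$. Divide $D$ into *cells*, the classes of points that no line separates.
3. Choose one point in each cell and estimate the image there by amplitude estimation on the value circuit. Assign this value to the whole cell.

## 3 Results

Three results are established. The first describes every possible scatter image, the second is the guarantee for the algorithm, and the third is the classical lower bound.

**Theorem 1 (regularity).** *For every phantom there is a measure $\nu$ on affine functions, of total mass at most $C$, such that every channel satisfies*

$$|I(y)-I(y')|\le C|y-y'|+\nu\{g:\ g\text{ separates }y\text{ and }y'\}\qquad(y,y'\in D).$$

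*In particular, the total variation of $I$ along any straight segment in $D$ is at most $C$.*

**Theorem 2 (main result).** *Let $0<\varepsilon,\delta<1/2$. For every phantom and channel, the algorithm outputs a classical description of a piecewise constant function $\tilde I$ such that, with probability at least $1-\delta$,*

$$\sup_{y\in D}|\tilde I(y)-I(y)|\le\varepsilon .$$

*It makes $O(\varepsilon^{-3}\Lambda^7)$ queries. Apart from these, it uses $\varepsilon^{-3}\operatorname{polylog}(N/(\varepsilon\delta))$ gates and classical operations, on $\operatorname{polylog}(N/(\varepsilon\delta))$ qubits. All $P$ pixel values can be obtained with the same guarantee from $O(\min\{P,\varepsilon^{-2}\}\,\varepsilon^{-1}\Lambda^7)$ queries.*

**Theorem 3 (classical lower bound).** *Suppose that $\sum_j\sigma_{1,j}$ and $r$ are positive at all angles and at all energies in $[E_0/(1+2\alpha),E_0]$. There is a constant $\varepsilon_0>0$ with the following property. Any classical randomised algorithm that, for every phantom, returns all pixel values of $I$ to within $\varepsilon_0$ with probability at least $2/3$ makes at least*

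$$\tfrac12\log_2\min\{N,\sqrt P\}-C$$

*queries in the worst case.*

### 3.1 Regularity of the Scatter Image

The central estimate holds for each record separately.

**Lemma 2.** *For every record and all $y,y'\in D$,*

$$|J_\zeta(y)-J_\zeta(y')|\le C|y-y'|+C\sum_{m=0}^M\operatorname{sep}_{f_m}(y,y').$$

*Proof.* **Step 1: warped form.** The ray from $x=\Psi(U,t)$ towards $y$ consists of the points $\Psi(U+(s-t)y,s)$ with $s\ge t$. Its length element is $\sqrt{1+|U-ty|^2}\,ds/s^2$. Its length inside material $m\ge1$ is therefore

$$\ell_m(x,y)=4\sqrt{1+|U-ty|^2}\;L_m,\qquad L_m=\int_t^1f_m(U+(s-t)y,s)\,ds.\tag{5}$$

Periodicity does not affect (5), since $|U+(s-t)y|_\infty\le1$ on the range of integration. We have $T(x,y,E')=\exp(-\sum_m\mu_m(E')\ell_m)$ and $dx=t^{-4}\,dU\,dt$. Hence

$$J_\zeta(y)=\int_{1/2}^1\int_{\mathbb T^2}f_0(U,t)\,\Phi(U,t,y,L_1,\dots,L_M)\,dU\,dt,\tag{6}$$

where $\Phi$ is $t^{-4}F_\zeta$ with the $L_m\in[0,1]$ regarded as free variables.

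We may take $\|\Phi\|_{C^2}\le C$, uniformly in $\zeta$. To see this, replace the direction $(u_0-w)/|u_0-w|$ by a fixed smooth function of $u_0-w$ that takes values in the unit ball and agrees with it for $|u_0-w|\ge\rho$. Also multiply $\Phi$ by a smooth cutoff in $U$ that equals 1 for $|U|_\infty\le\frac12$ and 0 for $|U|_\infty\ge\frac34$. Neither change affects the integrand of (6).

Only the cosines at $w$, $u_0$ and $x$ depend on $(x,y)$. They now have bounded derivatives, since $|x-y|\ge1$. The denominator in (1) is at least 1, so the energies have bounded derivatives for any number of scatterings. The bound on $\Phi$ follows from the $C^2$ material data.

Next, convolve each $f_m$ in $U$ with a Fejér kernel. This preserves the range $[0,1]$ and does not increase any $|\hat f_m|$. It changes (6) by at most $C$ times the sum of the $L^1$ changes of the $f_m$, which tends to zero with the kernel width. It thus suffices to bound (6) when every $f_m$ is a trigonometric polynomial in $U$.

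**Step 2: the derivative as a pairing.** Fix $y$ and a unit vector $e\in\mathbb R^2$. Put $G_m(v,t)=f_m(v+ty,t)$ and

$$A_0(v,t)=\int_{1/2}^tG_0(v,s)\,ds,\qquad A_m(v,t)=\int_t^1G_m(v,s)\,ds\quad(m\ge1).$$

For $m\ge1$, put

$$\phi_m(v,t)=\frac{\partial\Phi}{\partial L_m}\big(v+ty,t,y,A_1(v,t),\dots,A_M(v,t)\big),\qquad W_m(v,s)=\int_{1/2}^sG_0\,\phi_m\,dt.$$

Differentiate (5) in $y$ at fixed $U$, and then substitute $U=v+ty$. This gives

$$e\cdot\nabla_yL_m=\int_t^1(s-t)\,e\cdot\nabla_vG_m(v,s)\,ds=\int_t^1e\cdot\nabla_vA_m(v,s)\,ds .$$

Differentiating (6) and exchanging the $s$ and $t$ integrals yields

$$e\cdot\nabla J_\zeta(y)=O(1)+\sum_{m=1}^M\int_{1/2}^1\int_{\mathbb T^2}W_m\;e\cdot\nabla_vA_m\;dv\,ds.\tag{7}$$

The $O(1)$ term comes from the explicit dependence of $\Phi$ on $y$.

**Step 3: half a derivative on each factor.** For a function $A(v,t)=\sum_\eta A^\eta(t)e^{i\eta\cdot v}$, let $\Delta_hA(v,t)=A(v+he,t)-A(v,t)$. With the $L^2$ norm on $\mathbb T^2\times[\frac12,1]$, define

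$$[A]^2=\int_{\mathbb R}\|\Delta_hA\|_2^2\,\frac{dh}{h^2}=8\pi\sum_\eta|\eta\cdot e|\int_{1/2}^1|A^\eta(t)|^2\,dt.\tag{8}$$

The equality follows from Parseval's identity and $\int_{\mathbb R}|e^{iha}-1|^2h^{-2}\,dh=2\pi|a|$. By Cauchy–Schwarz, the $m$-th integral in (7) is at most $[W_m][A_m]/(2\pi)$ in modulus.

To bound $[W_m]$, write

$$\Delta_hW_m(v,s)=\int_{1/2}^s(\partial_t\Delta_hA_0)\,\phi_m\,dt+\int_{1/2}^sG_0(v+he,t)\,\Delta_h\phi_m\,dt .$$

Since $|\partial_tA_k|\le1$, the function $\phi_m$ is bounded by $C$ and is $C$-Lipschitz in $t$. We integrate the first term by parts, using $A_0(v,\frac12)=0$. Its modulus is then at most

$$C|\Delta_hA_0(v,s)|+C\int_{1/2}^1|\Delta_hA_0(v,t)|\,dt.$$

In the second term, $0\le G_0\le1$ and $|\Delta_h\phi_m|\le C\min\{1,|h|\}+C\sum_{k\ge1}|\Delta_hA_k|$. Consequently

$$\|\Delta_hW_m\|_2\le C\min\{1,|h|\}+C\sum_{k=0}^M\|\Delta_hA_k\|_2 .$$

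Thus $[W_m]\le C(1+\sum_k[A_k])$, and (7) gives

$$|e\cdot\nabla J_\zeta(y)|\le C+C\sum_{k=0}^M[A_k]^2.\tag{9}$$

**Step 4: passage to the spectrum.** Fix $k$ and $\eta$. The functions $e^{i(\tau+\eta\cdot y)t}$, $\tau\in\pi\mathbb Z$, form an orthogonal basis of $L^2[0,2]$. The function $G_k^\eta$ has the coefficients $\hat f_k(\eta,\tau)$ in this basis, and it vanishes outside $[\frac12,1]$.

Let $\psi\in L^2[\frac12,1]$ have norm one. By Fubini's theorem,

$$\int_{1/2}^1A_k^\eta\,\bar\psi\,dt=\int_{1/2}^1G_k^\eta\,\bar\Theta\,dt,$$

where $\Theta(t)=\int_t^1\psi$ for $k=0$ and $\Theta(t)=\int_{1/2}^t\psi$ for $k\ge1$. Extend $\Theta$ continuously and linearly on $[0,\frac12]$ and $[1,2]$, with $\Theta(0)=\Theta(2)=0$. Then $\|\Theta\|_2+\|\Theta'\|_2\le C$. Integration by parts and Parseval's identity show that its coefficients in the same basis satisfy

$$\sum_\tau\big(1+(\tau+\eta\cdot y)^2\big)|\Theta_\tau|^2\le C.$$

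The integral of $G_k^\eta\bar\Theta$ may be taken over $[0,2]$. Applying Cauchy–Schwarz to the coefficients and taking the supremum over $\psi$ gives

$$\int_{1/2}^1|A_k^\eta|^2\,dt\le C\sum_\tau\frac{|\hat f_k(\eta,\tau)|^2}{1+(\tau+\eta\cdot y)^2}.$$

Together with (8) and (9), this yields

$$|e\cdot\nabla J_\zeta(y)|\le C+C\sum_{k=0}^M\sum_{\eta,\tau}|\hat f_k(\eta,\tau)|^2\,\frac{|\eta\cdot e|}{1+(\tau+\eta\cdot y)^2}.$$

Take $e$ parallel to $y'-y$ and integrate along the segment from $y$ to $y'$. The last fraction integrates exactly to the difference of arctangents in (4). ∎

*Proof of Theorem 1.* For each record whose photon survives, add the laws of the random lines for $f_0,\dots,f_M$. Apply $\sum_n\mathbb E_n$ and multiply by the constant of Lemma 2. The resulting measure $\nu$ has mass at most $C(M+1)\sum_ne^{-cn}\le C$. Lemmas 1 and 2 give the stated inequality. For points listed in order along a segment, an affine function separates at most one consecutive pair. Summing over these pairs bounds the variation. ∎

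### 3.2 Accuracy and Cost of the Algorithm

**Lemma 3.** *Let $0<\gamma<1/2$. With $\log K$ and the word length of order $\log(NS/\gamma)$, both circuits use $O(S)$ queries and $\operatorname{poly}(S,\log(N/\gamma))$ gates and qubits. They have the following properties.*

*(a) The value circuit accepts with probability $\big(I(y)+O(e^{-cS})\big)/(C_FS)+O(\gamma)$.*

*(b) For all $y,y'\in D$, the probability $\Pi(y,y')$ that the line circuit separates them satisfies*

$$\Pi(y,y')\ge\frac1{S(M+1)}\sum_{n<S}\mathbb E_n\Big[\mathbf 1[\zeta\text{ admissible}]\sum_{m=0}^M\operatorname{sep}_{f_m}(y,y')\Big]-O(\gamma).$$

*Proof.* Each circuit looks up the material at $O(S)$ points. In exact arithmetic, (a) follows from Lemma 1, because $\Omega$ has volume one and the number of marks on the last flight has an exponential tail.

**Finite Fourier grid.** Fix an admissible record and $f=f_m$. The probability of flag 1 and frequency $\xi$ is the squared modulus of

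$$K^{-3}\sum_kf(o+2k/K)\,e^{-i\xi\cdot(o+2k/K)}.$$

As a function of $o$, this sum has period $2/K$ and Fourier coefficients $\hat f(\xi+\pi Kl)$, $l\in\mathbb Z^3$. Its mean square is therefore at least $|\hat f(\xi)|^2$. Compared with (4), we lose at most the spectral mass at $|\xi|_\infty\ge\pi K/2$.

Every $x$-dependent point queried by $q_\zeta$ has the form $sx+\text{const}$ with $0<s\le1$. Hence $q_\zeta$ is discontinuous only on $O(NS)$ planes and one sphere. Elsewhere it is a product of $O(S)$ factors in $[0,1]$, each with bounded gradient. Since $\Psi$ preserves lines, $f_0$ has variation $O(NS)$ per period along almost every line parallel to a coordinate axis. The same bound holds for $f_1,\dots,f_M$. For a coordinate vector $e_i$ and $h>0$, it follows that

$$\sum_\xi|\hat f(\xi)|^2|e^{ih\xi_i}-1|^2=\tfrac18\|f(\cdot+he_i)-f\|_2^2\le CNSh .$$

Average over $h\in[0,2/K]$. The average of $|e^{ih\xi_i}-1|^2$ is at least $2-2/\pi>1$ when $|\xi_i|\ge\pi K/2$. The lost mass is thus $O(NS/K)$, and $K\ge NS/\gamma$ proves (b) in exact arithmetic.

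**Rounding.** Couple the exact and rounded computations through the same uniform random numbers. Cap the shift lengths at 3, which changes no outcome. Directions of the walk are drawn vectors, positions are sums of $O(S)$ displacements, and energies are given by (1). As long as all comparisons agree, numerical errors therefore grow only polynomially in $S$.

Let $\gamma'$ bound these errors. A comparison that involves $\beta$, tests $|u_0-w|>\rho$, or generates a discrete variable is within $\gamma'$ of a tie with probability $O(\gamma')$. It remains to consider locating points in voxels and in the enclosing box. These points have one of two forms:

- $a+\ell\omega$, where the shift length $\ell$ has bounded density below 3, given $a$ and $\omega$;
- $a+sx$, where $x$ has bounded density and is independent of $a$ and $s$.

The second description also covers the line circuit, because $o+2k/K$ is uniform on the torus when $k$ is uniform. Except with probability $O(S\sqrt{\gamma'})$, all components of the drawn directions and all factors $s$ exceed $\sqrt{\gamma'}$ in modulus. A point for which this holds lies within $\gamma'$ of a face with probability $O(N\sqrt{\gamma'})$.

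A word length of $O(\log(NS/\gamma))$ thus makes the computed weights accurate to $\gamma^2$, except with probability $\gamma^2$. This proves (a). In the line circuit, the flag-1 part of the state changes by $O(\gamma^2)$ in expected squared norm, so the output law changes by $O(\gamma)$ in total variation. Finally, clip and round $Z/\pi$ to $O(\log(1/\gamma))$ bits. This changes the sign of $g$ at a given point with probability $O(\gamma)$, which proves (b). The coefficients of $g/\pi$ are now rational numbers of the stated word length. ∎

*Proof of Theorem 2.* Lemmas 1, 2 and 3(b) give, for all channels and all $y,y'\in D$,

$$|I(y)-I(y')|\le C_1\big(|y-y'|+S\,\Pi(y,y')+S\gamma+e^{-cS}\big).\tag{10}$$

Choose $S=\Theta(\Lambda)$ large enough, and choose $\gamma=c\varepsilon/S$ and the grid spacing $c\varepsilon$ small enough. For two points of one cell, the first, third and fourth terms of (10) then contribute at most $\varepsilon/8$ each.

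For the second term we use the net theorem [18, 23]. For a set family of VC dimension $v$, a sample of $O(\vartheta^{-1}(v\log(1/\vartheta)+\log(1/\delta)))$ independent points meets every set of probability greater than $\vartheta$, with probability at least $1-\delta/2$.

In the coefficient space $\mathbb R^3$, the functions separating $y$ and $y'$ form the symmetric difference of two half-spaces. These sets have bounded VC dimension. Take $\vartheta=\varepsilon/(8C_1S)$. With probability at least $1-\delta/2$, the $O(\Lambda^2/\varepsilon)$ sampled lines then separate every pair with $\Pi(y,y')>\vartheta$. By (10), the image varies by at most $\varepsilon/2$ on each cell.

An arrangement of $O(\Lambda^2/\varepsilon)$ lines has $O(\Lambda^4/\varepsilon^2)$ vertices, edges and faces, which bounds the number of cells. By Lemma 3(a), amplitude estimation gives one image value to within $\varepsilon/2$ from $O(S/\varepsilon)$ runs. Taking the median of $O(\Lambda)$ repetitions makes all cell values correct with probability at least $1-\delta/2$. The total error is at most $\varepsilon$, and the number of queries is

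$$O\Big(\frac{\Lambda^2}{\varepsilon}\cdot S+\frac{\Lambda^4}{\varepsilon^2}\cdot\frac S\varepsilon\cdot\Lambda\cdot S\Big)=O(\varepsilon^{-3}\Lambda^7).$$

A standard sweep builds the arrangement and a point in each cell in time $\varepsilon^{-2}\operatorname{polylog}(N/(\varepsilon\delta))$. Lemma 3 gives the gate and qubit counts.

Averaging $\tilde I$ over the pixels needs no further queries. If $P\le\varepsilon^{-2}$, we instead estimate each pixel directly, drawing $y$ uniformly from it inside the value circuit. This costs $O(P\Lambda^3/\varepsilon)$ queries. ∎

### 3.3 Focused Phantoms and the Classical Lower Bound

The hard phantoms consist of thin plates focused on a hidden line of the detector. A photon that scatters inside a plate and heads for this line stays in the plate, so the image has a narrow dark stripe.

*Proof of Theorem 3.* Put $\lambda=\min\{N,\sqrt P\}^{-1/2}$. We may assume that $\lambda$ is below a small constant, since otherwise the bound is trivial for large $C$. Voxels have edge at most $\lambda^2$, and pixels have diameter at most $3\lambda^2$.

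Write $x^{(1)}$ for the first coordinate of $x$. For $a\in[-\frac14,0]$, let

$$\varphi(x)=\frac{x^{(1)}-a}{\lambda z},\qquad \Omega_a=\{x\in\Omega:\lfloor\varphi(x)\rfloor\text{ is even}\}.$$

The phantom $\chi_a$ has material 1 in the voxels whose centres lie in $\Omega_a$, and vacuum elsewhere. We first show that, for a constant $c_0>0$,

$$I(y')-I(y)\ge c_0\quad\text{whenever}\quad|y-(a,0)|\le3\lambda^2,\quad|y'-(a+9\lambda,0)|\le3\lambda^2.\tag{11}$$

**Path lengths.** Rays from $\Omega$ to $y$ or $y'$ leave $\Omega$ through its face $z=1$. Along the ray to $y$, the phase $\varphi$ is affine in $1/z$ with slope $(y^{(1)}-a)/\lambda=O(\lambda)$. Apart from starting points in a set of volume $O(\lambda)$, a ray starting in $\Omega_a$ therefore stays in $\Omega_a$ until it leaves $\Omega$.

Along the ray to $y'$, the slope lies in $[8,10]$. If this ray starts at $z\ge\frac32$, its phase sweeps an interval of length at least $8/3$. The floor of the phase is odd on a part of measure at least 1, so the ray has length at least $1/10$ in $\Omega\setminus\Omega_a$. For a common starting point, the total lengths of the two rays in $\Omega$ differ by $O(\lambda)$.

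The set $\Omega_a$ is bounded by $O(1/\lambda)$ planes, so voxelisation changes it by a set of volume $O(\lambda)$. By (5) and Fubini's theorem, this changes $\ell_1(\cdot,y)$ and $\ell_1(\cdot,y')$ by $O(\lambda)$ in $L^1(\Omega)$. At all filled points of $\chi_a$ we therefore have

$$\ell_1(x,y')+\tfrac1{10}\mathbf 1[z\ge\tfrac32]\le\ell_1(x,y)+\operatorname{err}(x),\qquad \operatorname{err}\ge0,\quad\int_\Omega\operatorname{err}=O(\lambda).$$

**Image contrast.** By Step 1 of Lemma 2, $F_\zeta$ is a $C$-Lipschitz function of $(y,\ell_1)$ wherever $q_\zeta\ne0$. It is also nonincreasing in $\ell_1$. The weight $q_\zeta$ is nonnegative and vanishes off the filled points. Every record thus satisfies $J_\zeta(y')-J_\zeta(y)\ge-C\lambda$, and these losses sum to $O(\lambda)$ in (3).

The records with $n=p=0$ and $m_*=1$ give an additional gain:

- They have constant probability, and their mean weight at a filled point is at least $e^{-3\bar\mu}/(4\pi)$.
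- The filled points with $z\ge\frac32$ have volume $\frac14+O(\lambda)$.
- By hypothesis, $\sum_j\sigma_{1,j}$, $r$ and $\mu_1$ are bounded below on single-scatter paths. Shortening $\ell_1$ by $1/10$ therefore raises the type average of $F_\zeta$ by at least a constant.

Hence $I(y')-I(y)\ge c-C\lambda$, which proves (11).

**Counting.** Choose at least $1/(80\lambda)$ values of $a$ spaced $20\lambda$ apart. Fix a row of closed pixels that contains the first coordinate axis of $D$. By (11), the image of $\chi_a$ rises by at least $c_0$ from a pixel containing $(a,0)$ to a pixel containing $(a+9\lambda,0)$. These stretches of the row are disjoint for different $a$.

Set $\varepsilon_0=c_0/8$, and suppose that one output is correct for $k$ of these phantoms. Their pixel images are then within $2\varepsilon_0$ of each other, so each rises by at least $c_0/2$ on $k$ disjoint stretches. Averaging Theorem 1 over the position within a pixel bounds the variation along the row by $C$. Hence $k\le2C/c_0$.

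The random bits of a successful algorithm can be fixed so that it succeeds on two thirds of this family. With $Q$ queries it has at most $2^Q$ outputs on the family. Therefore

$$2^Q\cdot\frac{2C}{c_0}\ge\frac23\cdot\frac1{80\lambda},$$

which gives the stated bound. ∎

## 4 Discussion

### 4.1 Physical Accuracy and Modelling Assumptions

Theorem 2 bounds the total error with respect to (2), including truncation, rounding and sampling. There is no fixed direction set or energy ladder, and Rayleigh scattering keeps its angular distribution. The arrangement of the materials is unrestricted, and one partition of the detector serves all channels. A tube spectrum can be included by drawing the initial energy as part of the record.

The model omits polarisation, fluorescence, Doppler broadening and electron transport. The $C^2$ assumption excludes absorption edges in the energy range to which the detector responds. Edges below a detector threshold are harmless. Photons never gain energy, so the data there can be smoothed without changing (2).

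The primary image is outside the scope of the theorems and is left to ray tracing. It has no analogue of Theorem 1, since the shadow of a fine grating has arbitrarily large variation.

### 4.2 Scalability and Quantum Advantage

The table compares the queries needed for error $\varepsilon$ in every pixel of the scatter image. Logarithmic factors are omitted from the upper bounds. In Theorem 2 they involve only $\varepsilon$ and $\delta$.

| Method | Queries |
|---|---|
| Photon counting, classical or by walk shots [1, 2] | $P/\varepsilon^2$ |
| Unitary walk with amplitude estimation [8–13] | $P/\varepsilon$ |
| **This work** | $\min\{P,\varepsilon^{-2}\}/\varepsilon$ |
| Any classical algorithm, $\varepsilon\le\varepsilon_0$ | $\Omega(\log\min\{N,P\})$ |

A regular node grid with bilinear interpolation cannot replace the sampled lines. By (11), its spacing would have to be $O(\lambda)$, which means $\Omega(\min\{N,\sqrt P\})$ nodes at constant error.

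Several limits should be kept in mind.

- The proven quantum advantage is constant against logarithmic in the number of queries. We do not claim an exponential separation from the best classical algorithm, and we have not shown that the exponent 3 is optimal.
- A query to an unstructured phantom requires quantum random access memory or a circuit whose size grows with the voxel table. Writing out $P$ pixels also takes at least $P$ classical operations.
- The constants have not been optimised. Our bounds on them grow with the derivatives of the cross sections and exponentially with $\bar\mu$. The results are asymptotic and do not establish a shorter running time at present detector sizes.

## 5 Conclusion

The scatter image of an arbitrary phantom can contain sharp features, but its changes are controlled by a measure on lines of bounded mass. Quantum Fourier sampling draws these lines, and amplitude estimation on a unitary transport walk supplies one value per cell. This yields the whole image, with all scattering orders and a uniform error bound, from a number of queries independent of the resolution. No classical algorithm achieves this. The optimal dependence on $\varepsilon$ and the exact classical complexity remain open.
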